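\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\R}{{\mathbb{R}}}
\newcommand{\C}{{\mathbb{C}}}
\renewcommand{\P}{{\mathbb{P}}}
\newcommand{\uB}{{\underline{B}}}
\newcommand{\uG}{{\underline{G}}}
\newcommand{\uP}{{\underline{P}}}
\newcommand{\uT}{{\underline{T}}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\g}{\mathfrak g}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fz}{\mathfrak z}

\begin{document}
\title[Dimension bounds for words with coefficients]{Sharp dimension bounds for words with coefficients in simple Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

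\begin{abstract}
We determine, for every simple Lie group with trivial center, the least dimension of the image of a non-constant word with coefficients. For compact groups it is the dimension of the smallest non-trivial conjugacy class, except in types $D_r$ and $E_7$, where it is $2$ less. In the compact case we also find the least codimension of a fiber. This gives an optimal form, for all types, of a theorem of Larsen and Shalev.
\end{abstract}

\maketitle

Let $G$ be a group and $F_d$ the free group on $x_1,\ldots,x_d$. An element $w\in G\ast F_d$ is called a \emph{word with coefficients in $G$}, and it is \emph{non-constant} if $w\notin G$. Substitution gives the \emph{word map} $G^d\to G$, which we also denote by $w$. If $G$ is a simple Lie group (always assumed connected), this map is analytic, and the dimension of its image is the generic rank of its differential. For $1\neq w\in F_d$, this dimension is $\dim G$ by Borel's theorem \cite{Borel}. Coefficients can make it much smaller: the image of $x_1cx_1^{-1}$ is a single conjugacy class.

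Larsen and Shalev \cite{LS} conjectured that if $G$ is simple and compact with trivial center, then a non-constant word never defines a constant map. Their main theorem, which implies this in types $A$, $B$, $E_6$, and $G_2$, says that in these types, whenever $\gamma_1,\ldots,\gamma_m\in G$ are distinct modulo the center, one can find $g_1,\ldots,g_d\in G$ whose conjugates $\gamma_ig_j\gamma_i^{-1}$ freely generate a free group. Bradford, Ersoy, Schneider, and Thom \cite{BEST} have since deduced the conjecture in all types from earlier work of Gordeev \cite{Gordeev}.

In this paper we determine exactly how far from constant a word map must be. For a simple compact Lie group $G$, define $\delta(G)$ and $\kappa(G)$ by the following table, where $r\ge 2$ for $B_r$ and $C_r$, and $r\ge 4$ for $D_r$.
$$
\begin{array}{c|ccccccccc}
 &A_r&B_r&C_r&D_r&E_6&E_7&E_8&F_4&G_2\\ \hline
\delta(G)&2r&2r&4r-4&4r-6&32&52&112&16&6\\
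\kappa(G)&1&1&1&1&2&2&4&1&1
\end{array}
$$
Our main result strengthens the theorem of Larsen and Shalev in two ways.

\begin{thm}
\label{main}
Let $G$ be a simple compact Lie group, let $\gamma_1,\ldots,\gamma_m\in G$ be distinct modulo the center, and let $d\ge 1$.
\begin{enumerate}
\item The elements $\gamma_ig_j\gamma_i^{-1}$ freely generate a free group for all $(g_1,\ldots,g_d)$ outside a subset of $G^d$ of Hausdorff codimension at least $\kappa(G)$.
\item If $Z\subset G$ has $\delta(G)$-dimensional Hausdorff measure zero, then for almost all $(g_1,\ldots,g_d)$, no non-trivial element of this free group lies in $Z$.
\end{enumerate}
For no $G$ and $d$ can $\kappa(G)$ or $\delta(G)$ be replaced by a larger number, even if $m\le 4$.
\end{thm}

The corresponding statement about individual words is the following.

\begin{thm}
\label{words}
Let $G$ be a simple compact Lie group with trivial center, and let $w\in G\ast F_d$ be non-constant.
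\begin{enumerate}
\item The image of $w$ has dimension at least $\delta(G)$.
\item Every non-empty fiber of $w$ has codimension at least $\kappa(G)$. If $w$ is not conjugate in $G\ast F_d$ to an element of $G$, the same holds for inverse images of conjugacy classes.
\end{enumerate}
Each bound is attained by a word in at most four elements of the form $\gamma x_1\gamma^{-1}$, $\gamma\in G$.
\end{thm}

To deduce Theorem~\ref{main}, we may divide $G$ by its center. There are countably many non-trivial words $w$ in the $\gamma_ix_j\gamma_i^{-1}$, and each is a non-constant element of $G\ast F_d$. The exceptional set in (1) is the union of their fibers over $1$. Away from a closed null set, each $w$ is locally a submersion onto a submanifold of dimension at least $\delta(G)$, so $w^{-1}(Z)$ is null, which gives (2). Optimality follows from the last sentence of Theorem~\ref{words}: for (2) we take $Z$ to be the image of an extremal word, and for (1) we raise an extremal word to the order of the center.

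The bound for images can be found without assuming compactness. The root system of a real group means that of the corresponding complex simple group.

\begin{thm}
\label{all}
Let $G$ be any simple Lie group with trivial center. The least dimension of the image of a non-constant word with coefficients in $G$ equals the least dimension of a non-trivial conjugacy class of $G$, with the following exceptions.
\begin{enumerate}
\item If $G$ is compact of type $D_r$, $r\ge 4$, or $E_7$, it is smaller by $2$.
\item If there are two root lengths, $G$ is non-compact, and its Lie algebra is not $\mathfrak{so}(2r,1)$, $\mathfrak{sp}(p,q)$, or $\mathfrak f_{4(-20)}$, it is $0$.
\end{enumerate}
\end{thm}

The closest earlier work is that of Alekseev and Schneider \cite{AS}. Refining a ping-pong argument of Tomanov \cite{Tomanov}, they give lower bounds, optimal in most cases, for the dimensions of word images in quasisimple algebraic groups. Their bound $2(n-1)$ for $\SL_n$ already gives Theorem~\ref{words}(1) in type $A$. However, their coefficients range over an algebraically closed field, and this can change the answer: the conjugacy classes of root elements in $E_6(\C)$, $E_7(\C)$, and $E_8(\C)$ have dimensions $22$, $34$, and $58$. In the direction of Theorem~\ref{words}(2), Gnutov and Gordeev \cite{GG} proved for adjoint groups of types $A$, $D$, and $E$ that only the conjugates of constants take all their values in one conjugacy class. The identities behind Theorem~\ref{all}(2) go back to \cite{Tomanov,Gordeev}.

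Those of our lower bounds which use only one representation rest on the same idea as \cite{Tomanov,AS}. To go further we use several representations at once. Each contributes a dimension to the image and, by a different argument, to the codimension of every fiber. We do not compute the dimension of the image of a given word. In particular, we do not decide whether, for compact $G$, a word whose image in $F_d$ is non-trivial must have an image with interior points.

From now on, $\uG$ is a simply connected simple algebraic group of rank $r$ over $\C$, which we identify with its group of complex points. Fix a maximal torus and a Borel subgroup $\uT\subset\uB$, let $W$ be the Weyl group and $\sigma_0$ its longest element, and number the simple roots $\alpha_i$ and fundamental weights $\omega_i$ as in \cite{Bourbaki}. Let $\theta$ be the highest root and $\theta_0$ the highest short root, with $\theta_0=\theta$ in the simply laced case. The \emph{support} of a weight $\sum a_i\omega_i$ is $\{i\mid a_i\neq 0\}$.

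By a \emph{self-dual weight} we mean a non-zero dominant weight $\lambda$ with $\sigma_0\lambda=-\lambda$. The irreducible representation $(\rho_\lambda,V_\lambda)$ then has a non-degenerate invariant bilinear form $(\;,\,)$. Let $v_\lambda$ be a highest weight vector. We say $c\in\uG$ is \emph{$\lambda$-transverse} if
$$(gv_\lambda,cgv_\lambda)\neq 0\quad\text{for some }g\in \uG.$$
This depends only on the conjugacy class of $c$ modulo the center. In the terminology of \cite{AS}, it means that $c$ is not Tomanov-small on $V_\lambda$.

Let $Y=\{x_1^{\pm1},\ldots,x_d^{\pm1}\}$. A non-constant word can be written
\begin{equation}
\label{word}
w=c_0y_1c_1\cdots y_lc_l,\qquad l\ge 1,\ y_j\in Y.
\end{equation}
For $1\le j<l$, the coefficient $c_j$ is \emph{critical} if $y_{j+1}=y_j^{-1}$. If $l$ is as small as possible, no critical coefficient is $1$. All our lower bounds come from the following statement about complex groups.

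\begin{thm}
\label{complex}
Let $\lambda_1,\ldots,\lambda_k$ be self-dual weights with pairwise disjoint supports, and let $\uP$ be the common stabilizer of the lines $\C v_{\lambda_s}$. Let $w\in\uG\ast F_d$ be given by \eqref{word}, and assume that every critical coefficient is $\lambda_s$-transverse for all $s$.
\begin{enumerate}
\item The image of $w\colon\uG^d\to\uG$ has dimension at least $\dim\uG/\uP+k$.
\item Assume also that $y_1\neq y_l^{-1}$ or that $c_lc_0$ is $\lambda_s$-transverse for all $s$. Then the inverse image of each conjugacy class is contained in a closed subvariety of codimension at least $k$.
\end{enumerate}
\end{thm}

We first compute the leading term of $w$ as the variables go to infinity, in the manner of the wonderful compactification \cite{DP}. Let $\dot\sigma_0\in\uG$ represent $\sigma_0$. For $p=(p_y)\in\uG^Y$ and $\tau\in\uT$, define
$$x_i(p,\tau)=p_{x_i}\,\tau\,\dot\sigma_0\,p_{x_i^{-1}}^{-1},\qquad
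t(\tau)=(\alpha_1(\tau)^{-1},\ldots,\alpha_r(\tau)^{-1}),$$
and let $w(p,\tau)$ be the value of $w$ at $(x_1(p,\tau),\ldots,x_d(p,\tau))$.

\begin{lem}
\label{leading}
Let $\lambda$ be self-dual and $v=v_\lambda$. There is a morphism $M_\lambda\colon\uG^Y\times\C^r\to\End\,V_\lambda$ such that
$$\rho_\lambda(w(p,\tau))=\lambda(\tau)^lM_\lambda(p,t(\tau))$$
and, for some constant $C\ne0$ and all $u\in V_\lambda$,
\begin{equation}
\label{limit}
M_\lambda(p,0)u=C\,\Bigl(\prod_{j=1}^{l-1}(p_{y_j^{-1}}v,c_jp_{y_{j+1}}v)\Bigr)(p_{y_l^{-1}}v,c_lu)\;c_0p_{y_1}v.
\end{equation}
If all critical coefficients are $\lambda$-transverse, the product over $j$ is not identically zero.
\end{lem}

\begin{proof}
Each weight of $V_\lambda$ is $\lambda$ minus a sum of simple roots. So $\lambda(\tau)^{-1}\rho_\lambda(\tau)$ is a polynomial in $t(\tau)$ whose constant term is the projection $E$ onto $\C v$ along the other weight spaces. The operators $E\rho_\lambda(\dot\sigma_0^{\pm1})$ and the functional $(v,\cdot)$ kill all weight spaces except the lowest. Thus both operators are non-zero multiples of $u\mapsto(v,u)v$. Moreover,
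$$x_i(p,\tau)^{-1}=p_{x_i^{-1}}\,\tau^*\dot\sigma_0^{-1}p_{x_i}^{-1},\qquad \tau^*=\dot\sigma_0^{-1}\tau^{-1}\dot\sigma_0,$$
where $\lambda(\tau^*)=\lambda(\tau)$ and $t(\tau^*)$ is a permutation of $t(\tau)$. After division by $\lambda(\tau)$, each letter $y$ therefore acts by a polynomial in $t(\tau)$ whose constant term is a fixed non-zero multiple of $u\mapsto(p_{y^{-1}}v,u)\,p_yv$. Multiplying these gives \eqref{limit}.

If $c_j$ is critical, the $j$th factor is a non-zero function by transversality. Otherwise $p_{y_j^{-1}}$ and $p_{y_{j+1}}$ are independent variables, and the factor is non-zero because $\uG v$ spans $V_\lambda$. As $\uG^Y$ is irreducible, the product is non-zero.
\end{proof}

We write $V_s$, $v_s$, $M_s$ for the objects attached to $\lambda_s$. The next lemma will be applied to the traces of the $M_s(p,0)$.

\begin{lem}
\label{proper}
Let $\lambda_1,\ldots,\lambda_k$ be as in Theorem~\ref{complex}, and let $n_1,\ldots,n_N\ge0$ be integers. Let $f_1,\ldots,f_k$ be non-zero regular functions on $\uG^N$ such that
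\begin{equation}
\label{section}
f_s(g_1b_1,\ldots,g_Nb_N)=f_s(g_1,\ldots,g_N)\prod_{i=1}^N\lambda_s(b_i)^{n_i}
\end{equation}
for all $b_i\in\uB$. Then every component of their common zero set has codimension at least $k$.
\end{lem}

\begin{proof}
By the Borel--Weil theorem, the space $H_s$ of regular functions satisfying \eqref{section} is an irreducible representation of $\uG^N$ under left translation. The zero sets of these functions are pulled back from the projective variety $(\uG/\uB)^N$. By semicontinuity of fiber dimension, the tuples for which the conclusion fails form a closed $\uG^N$-stable subset of $\prod_s\P(H_s)$. If it is non-empty, Borel's fixed point theorem shows that it contains a point fixed by $(\uB^-)^N$, where $\uB^-$ is the opposite Borel subgroup. There is only one such point, so it suffices to treat
$$f_s=\prod_i\Delta_s(g_i)^{n_i},$$
where $\Delta_s(g)$ is the coefficient of $v_s$ in the weight decomposition of $gv_s$.

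For $\sigma_1,\ldots,\sigma_N\in W$, the codimension of the cell $\prod_i\uB^-\sigma_i\uB$ is the sum of the lengths of the $\sigma_i$. If $f_s$ has a zero in this cell, then $\sigma_i\lambda_s\neq\lambda_s$ for some $i$, so a reduced expression for $\sigma_i$ contains a simple reflection indexed by the support of $\lambda_s$. The supports being disjoint, a cell containing a common zero has codimension at least $k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{complex}]
For (1) we may assume $c_0=c_l=1$. Choose non-zero linear functionals $\phi_s$ on $V_s$. By Lemma~\ref{leading}, there is a point $p^0\in\uG^Y$ with $\phi_s(M_s(p^0,0)v_s)\neq0$ for all $s$. Near $(p^0,0)$ we can define holomorphic maps
$$\Psi(p,t)=([M_s(p,t)v_s])_s\in\prod_s\P(V_s),\qquad h_s(p,t)=\log\phi_s(M_s(p,t)v_s).$$
Identify $\uG/\uP$ with the closed orbit of $([v_s])_s$. Then $\Psi(p,t(\tau))=w(p,\tau)\uP$, so by continuity $\Psi$ takes all its values in $\uG/\uP$. By \eqref{limit}, $\Psi(p,0)=p_{y_1}\uP$.

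Put $\tau=\exp\xi$, and compose $(p,\xi)\mapsto w(p,\tau)$ with the locally defined map
$$z\mapsto(z\uP,\log\phi_1(zv_1),\ldots,\log\phi_k(zv_k))\in\uG/\uP\times\C^k.$$
For suitable branches of the logarithm, the composition is
$$(p,\xi)\mapsto\bigl(\Psi(p,t),\,(l\lambda_s(\xi)+h_s(p,t))_s\bigr),\qquad t_i=e^{-\alpha_i(\xi)}.$$
As all $\alpha_i(\xi)\to+\infty$, both $t$ and its derivatives with respect to $\xi$ tend to $0$. The differential of the composition at $(p^0,\xi)$ therefore tends to that of
$$(p,\xi)\mapsto\bigl(p_{y_1}\uP,\,(l\lambda_s(\xi)+h_s(p,0))_s\bigr).$$
The latter does not depend on $\xi$, and it is surjective because the $\lambda_s$ are linearly independent. So the composition is a submersion at some point, which proves (1).

For (2), after conjugating $w$, we may assume $c_0=1$. Fix $a_1,\ldots,a_k\in\C$, and let $X$ be an irreducible component of the subvariety of $\uG^d$ on which $\tr\,\rho_{\lambda_s}(w)=a_s$ for all $s$. It is enough to show that the codimension $e$ of $X$ is at least $k$. A priori, $X$ need not go to infinity in the direction described by Lemma~\ref{leading}. We force it to do so by doubling the variables.

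Let $w'$ be the word of length $2l$ in $2d$ variables obtained by substituting $x_i=x_i'(x_i'')^{-1}$, and let $Y'$ be its set of $4d$ letters. Two cyclically consecutive letters of $w'$ are mutually inverse only where the same was true in $w$, so $w'$ satisfies the same hypotheses as $w$. Let $M_s'$ be given by Lemma~\ref{leading} for $w'$, and let $f_s(p)=\tr\,M'_s(p,0)$. By \eqref{limit}, $f_s$ is a non-zero constant times a product of factors $(p_{y^{-1}}v_s,cp_{y'}v_s)$, one for each cyclically consecutive triple $y,c,y'$ in $w'$. Each factor is a non-zero function, as in Lemma~\ref{leading}. The $f_s$ satisfy \eqref{section} with $N=4d$, so Lemma~\ref{proper} applies to them.

Let $\nu$ be the sum of the positive coroots, and set $\tau_q=\nu(q)^{-1}$ for $q\in\C^\times$, so that $t(\tau_q)=(q^2,\ldots,q^2)$. Define $\pi\colon\uG^{Y'}\times\C^\times\to\uG^d$ by
$$\pi_i(p,q)=x_i'(p,\tau_q)\,x_i''(p,\tau_q)^{-1}.$$
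Using $\pi_i$ as a coordinate in place of $p_{x_i'}$ identifies $\pi$ with the projection $\uG^d\times(\uG^{3d}\times\C^\times)\to\uG^d$. Hence the closure $\tilde X$ of $\pi^{-1}(X)$ in $\uG^{Y'}\times\C$ is irreducible of codimension $e$.

Take $(z_1,\ldots,z_d)\in X$, and let $p$ have coordinates $p_{x_i'}=z_i$ and all other coordinates $1$. Then $\pi(p,q)=(z_1,\ldots,z_d)$ for \emph{every} $q$, so $(p,0)\in\tilde X$. Thus $X_0=\tilde X\cap\{q=0\}$ is non-empty, and by the principal ideal theorem it has codimension $e$ in $\uG^{Y'}$. On $\tilde X$ we have
$$\tr\,M'_s(p,(q^2,\ldots,q^2))=a_s\,q^{2l\langle\lambda_s,\nu\rangle},$$
so all the $f_s$ vanish on $X_0$. By Lemma~\ref{proper}, $e\ge k$.
\end{proof}

To apply the theorem, we need as many weights as possible for which the coefficients are transverse. This is a question about the Bruhat cell which meets a conjugacy class densely, studied in \cite{CCC,CLT}. Our bound $\dim\uG/\uP+k$ has the same shape as the formula in \cite{CCC} for the dimension of a spherical class. We prove what we need directly. Call $\beta_1,\ldots,\beta_k$ \emph{strongly orthogonal} if they are orthogonal roots and no $\beta_i\pm\beta_j$ is a root. In the simply laced case the second condition is automatic.

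\begin{lem}
\label{orthogonal}
Let $\beta_1,\ldots,\beta_k$ be strongly orthogonal, and let $c\in\uT$ satisfy $\beta_i(c)\neq1$ for all $i$. If a self-dual weight $\lambda$ has a $W$-conjugate $\lambda'$ in the span of the $\beta_i$, then $c$ is $\lambda$-transverse.
\end{lem}

\begin{proof}
Let $v'\in\uG v_\lambda$ have weight $\lambda'$. Changing signs, we may assume $\langle\lambda',\beta_i^\vee\rangle\ge0$, so that the root subgroup of $\beta_i$ fixes $v'$. The subgroups $S_i\cong\SL_2$ attached to the $\beta_i$ commute. We can write $c=zc_1\cdots c_k$, where $z\in\uT$ centralizes every $S_i$ and $c_i$ is non-central in $S_i$. A non-central element of $\SL_2$ of trace $a$ is conjugate to
\begin{equation}
\label{companion}
\begin{pmatrix}0&-1\\1&0\end{pmatrix}\begin{pmatrix}1&a\\0&1\end{pmatrix}.
\end{equation}
The product of the reflections in the $\beta_i$ sends $\lambda'$ to $-\lambda'$. So $c$ has a conjugate $c'$ for which $c'v'$ has weight $-\lambda'$. The weight spaces of $\pm\lambda'$ are one-dimensional and dual to each other, whence $(v',c'v')\neq0$.
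\end{proof}

\begin{prop}
\label{semisimple}
Every non-central semisimple element of $\uG$ is transverse for each of the following weights:
\begin{enumerate}
\item[1.] $\theta_0$, in every type.
\item[2.] $\omega_2$ and $\omega_1+\omega_6$, in type $E_6$.
\item[3.] $\omega_1$ and $\omega_6$, in type $E_7$.
\item[4.] $\omega_1$, $\omega_6$, $\omega_7$, and $\omega_8$, in type $E_8$.
\end{enumerate}
\end{prop}

\begin{proof}
All these weights are self-dual. We may assume that the element $c$ lies in $\uT$, and we verify the hypothesis of Lemma~\ref{orthogonal}. The short roots generate the root lattice, so one of them is non-trivial on $c$. This settles case 1.

In cases 2 and 3, $\theta$ is $\omega_2$ and $\omega_1$ respectively. The roots orthogonal to $\theta$ form an irreducible system, of type $A_5$ or $D_6$, so $W$ is transitive on pairs of orthogonal roots. The highest root of this system is $\omega_1+\omega_6-\theta$ or $\omega_6-\theta$. So the two given weights span the same plane as a pair of orthogonal roots, and it suffices to find two orthogonal roots which are non-trivial on $c$. After conjugating, $\theta(c)\neq1$. We are done unless all roots orthogonal to $\theta$ are trivial on $c$. In that case $\alpha_2$ (in $E_6$) or $\alpha_1$ (in $E_7$) is the only simple root which is non-trivial on $c$, and we take
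\begin{equation}
\label{pairs}
\alpha_2,\ \alpha_2+\alpha_3+2\alpha_4+\alpha_5\qquad\text{or}\qquad
\alpha_1,\ \alpha_1+\alpha_2+2\alpha_3+2\alpha_4+\alpha_5.
\end{equation}

In case 4, the characters trivial on $c$ form a proper subgroup of the root lattice, which lies in a subgroup of prime index. In looking for roots which are non-trivial on $c$, we may therefore assume that $c$ has prime order. After conjugating, $c=\exp(2\pi\sqrt{-1}\,\xi)$ with $\xi\neq0$ in the fundamental alcove, that is, $\alpha_i(\xi)\ge0$ for all $i$ and $\theta(\xi)\le1$. Now
$$\theta=2\alpha_1+3\alpha_2+4\alpha_3+6\alpha_4+5\alpha_5+4\alpha_6+3\alpha_7+2\alpha_8,$$
and $\theta,\alpha_2,\alpha_5,\alpha_7$ are mutually orthogonal. The eight vectors
$$\beta=\tfrac12(\theta\pm\alpha_2\pm\alpha_5\pm\alpha_7)$$
lie in the root lattice and have the same length as $\theta$, so they are roots. Every simple root has a positive coefficient in both $\beta$ and $\theta-\beta$. Hence $0<\beta(\xi)<1$, and $\beta(c)\neq1$.

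The four $\beta$ with an even number of minus signs are mutually orthogonal. Their span contains $24$ roots, namely $\pm\theta,\pm\alpha_2,\pm\alpha_5,\pm\alpha_7$ and the $\pm\beta$. The span of $\omega_1,\omega_6,\omega_7,\omega_8$ also contains $24$ roots, since in the coordinates of \cite{Bourbaki} it is the span of $\varepsilon_5,\ldots,\varepsilon_8$. A subspace spanned by roots is $W$-conjugate to one spanned by simple roots, and $\alpha_2,\ldots,\alpha_5$ are the only four simple roots whose span contains as many as $24$ roots. So the two spans are $W$-conjugate.
\end{proof}

\begin{proof}[Proof of the bounds in Theorem~\ref{words}]
Let $\lambda_1,\ldots,\lambda_k$ be the weights of case 2, 3, or 4 of Proposition~\ref{semisimple} in type $E$, and the single weight $\theta_0$ otherwise. Thus $k=\kappa(G)$. The dimension of $\uG/\uP$ is the number of positive roots not orthogonal to all the $\lambda_s$. In type $E$ the orthogonal roots form systems of types $A_3$, $D_4+A_1$, and $D_4$. In the order of the table, we find
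$$\dim\uG/\uP=2r-1,\ \ 2r-1,\ \ 4r-5,\ \ 4r-7,\ \ 30,\ \ 50,\ \ 108,\ \ 15,\ \ 5,$$
so $\dim\uG/\uP+k=\delta(G)$.

Write $w$ as in \eqref{word} with $l$ minimal, and lift the coefficients to the universal cover $K$ of $G$, which is a compact real form of $\uG$. The critical coefficients are semisimple and non-central, so Theorem~\ref{complex} applies. As $K$ is Zariski-dense in $\uG$, the generic rank of $w$ on $K^d$ equals its generic complex rank on $\uG^d$. This gives (1).

If $w$ is not conjugate into $G$, replace it by a conjugate with $l$ minimal. Then $l\ge1$, and $c_lc_0\neq1$ in $G$ if $y_1=y_l^{-1}$, so Theorem~\ref{complex}(2) applies. A conjugacy class of $G$ lifts to finitely many classes of $K$, and a subvariety of $\uG^d$ of codimension at least $k$ meets $K^d$ in real codimension at least $k$. This proves the assertion about conjugacy classes.

Finally, the fiber of any non-constant $w$ over $z$ is the fiber of $wz^{-1}$ over $1$. If $wz^{-1}$ is conjugate to an element of $G$, that element is not $1$, and the fiber is empty. Otherwise the previous paragraph applies.
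\end{proof}

Larger coefficients give better bounds. For example, in type $A$ the bound can be quadratic in the rank.

\begin{prop}
\label{typeA}
Let $1\le k\le n/2$. A semisimple element of $\SL_n$ with no eigenvalue of multiplicity greater than $n-k$ is $(\omega_s+\omega_{n-s})$-transverse for $1\le s\le k$. A word \eqref{word} with coefficients in $\SU(n)$ whose critical coefficients are all of this kind has image of dimension at least $2k(n-k)$, and this is best possible.
\end{prop}

\begin{proof}
List the eigenvalues so that equal ones are adjacent. For $i\le k$, the $i$th differs from the $(n-k+i)$th. After reordering, the roots $\varepsilon_i-\varepsilon_{n+1-i}$, $i\le k$, are therefore non-trivial on our element. Their partial sums are the weights $\omega_s+\omega_{n-s}$, so Lemma~\ref{orthogonal} applies. Theorem~\ref{complex} gives the bound
$$\binom n2-\binom{n-2k}2+k=2k(n-k).$$
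It is attained by $x_1cx_1^{-1}$ when $c$ has two eigenvalues, of multiplicities $k$ and $n-k$.
\end{proof}

We now construct the extremal words. Let $G$ be compact with Lie algebra $\g$, and write $x$ for $x_1$. The following lemma uses the double coset decomposition familiar from the actions studied by Hermann \cite{Hermann}.

\begin{lem}
\label{involutions}
Let $a,b\in G$ be commuting involutions, possibly equal. Let $\fa$ be a maximal abelian subspace of
$$\fm=\{X\in\g\mid\Ad(a)X=\Ad(b)X=-X\},$$
and let $\fz$ be its centralizer in $\g$. Then the image of $w=(xax^{-1}b)^2$ has dimension at most $\dim\fa+\frac12\dim\g/\fz$. For some $N\ge1$, the equation $w^N=1$ holds on a submanifold of $G$ of codimension at most $\dim\fa$.
\end{lem}

\begin{proof}
Superscripts will denote centralizers. We have a symmetric decomposition $\g^{ab}=(\g^a\cap\g^b)\oplus\fm$, so every element of $\fm$ is conjugate into $\fa$ under $G^a\cap G^b$ \cite[Ch.~V, \S6]{Helgason}. The map
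$$\Phi\colon G^b\times\fa\times G^a\to G,\qquad (g,H,g')\mapsto g\exp(H)g',$$
therefore has image $G^b\exp(\fm)G^a$. This has interior points, since $\g=\g^b+\fm+\g^a$. By Sard's theorem, $\Phi$ is a submersion on a non-empty open set. As $ab$ centralizes $\fa$ and $(ab)^2=1$,
\begin{equation}
\label{polar}
w(\Phi(g,H,g'))=g(\exp(2H)ab)^2g^{-1}=\exp(4\Ad(g)H).
\end{equation}

The rank of this map is at most $\dim\fa+\dim[\g^b,H]$. The operator $\ad\,H$ is invertible on $[\g,H]$ and anticommutes with $\Ad(b)$, so
$$\dim[\g^b,H]=\tfrac12\dim[\g,H]\le\tfrac12\dim\g/\fz.$$
This bounds the rank of $w$ on a non-empty open subset of $G$, and hence everywhere.

The closure of $\exp\fa$ is a torus inverted by $a$ and $b$, so it equals $\exp\fa$ by maximality. We can thus find a point $(g,H,g')$ where $\Phi$ is a submersion and $\exp(4H)$ has finite order $N$. The double coset $G^b\exp(H)G^a$ has codimension at most $\dim\fa$, and $w^N=1$ on it by \eqref{polar}.
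\end{proof}

\begin{proof}[Proof that the bounds in Theorem~\ref{words} are attained]
The word of Lemma~\ref{involutions} has the required form, since
$$(xax^{-1}b)^2=x\cdot(ax^{-1}a)\cdot(ab\,x\,ab)\cdot(bx^{-1}b).$$
Let $\eta_i$ be the involution in a maximal torus of $G$ on which $\alpha_i$ is $-1$ and the other simple roots are $1$. For the dimensions and ranks of symmetric spaces we refer to \cite[Ch.~X, Table~V]{Helgason}.

In types $A_r$, $B_r$, $C_r$, $E_6$, $E_8$, $F_4$, take $a=b$ to be $\eta_1$, $\eta_r$, $\eta_1$, $\eta_1$, $\eta_8$, $\eta_4$ respectively. Up to coverings, $G/G^a$ is $\C\P^r$, $S^{2r}$, $\mathbb H\P^{r-1}$, EIII, EIX, or the Cayley plane. In each case it has dimension $\delta(G)$ and rank $\dim\fa=\kappa(G)$. As $w$ factors through $G/G^a$, it attains the first bound, and $w^N$ attains the second.

In types $D_r$ and $E_7$, take $b=\eta_1$ and $a=\eta_1\eta_r$, with $r=7$ for $E_7$. Then $\g^{ab}$ is $\mathfrak u(r)$ or $\mathfrak e_6\oplus\R$, and $\fm$ is the tangent space of $\C\P^{r-1}$ or EIII. Hence $\dim\fa=\kappa(G)$. Let $\beta$ be $\alpha_1$ in type $D_r$, and let it range over the second pair in \eqref{pairs} in type $E_7$. Non-zero elements of the spaces $\g\cap(\g_\beta\oplus\g_{-\beta})$, one for each $\beta$, commute and lie in $\fm$, so we may take $\fa$ to be their span. Conjugating within the corresponding subgroups of type $A_1$ carries $\fa$ to the span of the $\sqrt{-1}\,\beta^\vee$. As we saw in Proposition~\ref{semisimple}, the span of the $\beta$ is $W$-conjugate to that of the $\lambda_s$. Thus $\frac12\dim\g/\fz=\dim\uG/\uP$, and Lemma~\ref{involutions} shows that both bounds are attained.

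In type $G_2$, let $c$ be an element of order $3$ with centralizer $\SU(3)$, and let $w=x\cdot cx^{-1}c^{-1}$. The class of $c$ is $S^6$, so the image of $w$ has dimension $6$. The orbits of $\SU(3)$ on $S^6$ are $5$-spheres, apart from two fixed points. The element $c$ normalizes but does not centralize a short root subgroup $S\cong\SU(2)$. So $w(S)$ is a connected subset of $S$ properly containing $\{1\}$. Its traces fill an interval, and it therefore contains infinitely many elements of finite order. Choose $g\in S$ such that $w(g)$ has finite order $N$ and $gcg^{-1}$ is not one of the two fixed points. Then $w^N=1$ on the hypersurface $\SU(3)\,g\,\SU(3)$.
\end{proof}

It remains to treat non-compact groups, where the coefficients need not be semisimple. The elements which are not $\lambda$-transverse form a closed conjugation-invariant set. So $c$ is $\lambda$-transverse as soon as some element in the closure of its class is, for instance its semisimple part. For a non-compact real form $\g$, we choose $\uT$ maximally split and order the roots compatibly with the restricted roots. The highest restricted root $\mu$ can then be regarded as a dominant rational weight.

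\begin{lem}
\label{unipotent}
If $X\neq0$ is a nilpotent element of the real form $\g$, then $\exp X$ is $\lambda$-transverse for every self-dual $\lambda$ whose support is contained in that of $\mu$. Every non-trivial unipotent element of $\uG$ is $\theta$-transverse.
\end{lem}

\begin{proof}
The adjoint orbit of $X$ spans $\g$, so we may assume that $X$ has a non-zero component $e$ in the restricted root space $\g_\mu$. By the Jacobson--Morozov theorem, the orbit is stable under positive scalars. Acting by the split torus and rescaling, we see that $e$ lies in its closure, so it suffices to treat $\exp e$.

Now $e$ belongs to an $\mathfrak{sl}_2$-triple with semisimple element $h=\mu^\vee$, and $ev_\lambda=0$. By the hypothesis on supports, the eigenspace of $h$ on $V_\lambda$ with eigenvalue $\lambda(h)$ is the line $\C v_\lambda$. By \eqref{companion}, a conjugate of $\exp e$ sends $v_\lambda$ into the eigenspace with eigenvalue $-\lambda(h)$, which is dual to this line. This proves the first assertion. The second follows by the same argument in the complex Lie algebra, with $\theta$ in place of $\mu$.
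\end{proof}

\begin{proof}[Proof of Theorem~\ref{all}]
Conjugacy classes are word images. Outside the exceptional cases, it is therefore enough to prove a lower bound for all non-constant words and to find a class attaining it. For compact $G$ this has been done, except in types $D_r$ and $E_7$. There the largest proper subgroups of maximal rank have codimensions $4r-4$ and $54$ \cite{BdS}, attained by the centralizers of $\eta_1$ and $\eta_7$. These numbers equal $\delta(G)+2$.

Let $G$ be non-compact, with Lie algebra $\g$. If $\g$ has no complex structure, Theorem~\ref{complex} bounds real dimensions by Zariski density, as before. If $\g$ is complex, all dimensions are simply doubled. By \cite{Okuda}, a non-compact real form $\g$ meets the complex orbit of long root vectors unless it is one of the following. (Here $n\ge2$, and $r\ge 2$ in the second row and $r\ge4$ in the third.)
$$
\begin{array}{l|c|c|c}
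\g&\text{support of }\mu&\lambda_1,\ldots,\lambda_k&\dim\uG/\uP+k\\ \hline
\mathfrak{su}^*(2n)&\{2,2n-2\}&\theta,\ \omega_2+\omega_{2n-2}&8n-8\\
\mathfrak{so}(2r,1)&\{1\}&\theta_0=\omega_1&2r\\
\mathfrak{so}(2r-1,1)&\{1\}&\theta,\ \omega_1&4r-4\\
\mathfrak{sp}(p,q)&\{2\}&\theta_0=\omega_2&4(p+q)-4\\
\mathfrak e_{6(-26)}&\{1,6\}&\theta,\ \omega_1+\omega_6&32\\
\mathfrak f_{4(-20)}&\{4\}&\theta_0=\omega_4&16
\end{array}
$$
The second column is read off from the Satake diagrams.

We claim that in these cases every $1\neq c\in G$ is transverse for the weights in the third column. If $c$ is unipotent, this is Lemma~\ref{unipotent}. Otherwise, Proposition~\ref{semisimple}, applied to the semisimple part of $c$, covers everything except the second weight in the first and third rows. In the first row, $c$ lifts to $\SL_n(\mathbb H)\subset\SL_{2n}(\C)$, so its eigenvalues fall into $n$ pairs $z,\bar z$. They are not all equal, so none has multiplicity greater than $2n-2$, and Proposition~\ref{typeA} applies. In the third row, $c$ moves some real null line, and distinct null lines of a Lorentzian form are not orthogonal, so $c$ is $\omega_1$-transverse. This proves the claim, so the last column is a lower bound.

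In the first and third rows, this bound is attained by the class of an involution with a $2$-dimensional $(-1)$-eigenspace in the natural representation. In the fifth, it is attained by the class of $\exp\omega_1^\vee$, which lies in the split torus and has centralizer of type $D_5$. For the other rows, note that every real form with two root lengths has a compact maximal torus, and so meets every conjugacy class of elements of finite order in the adjoint complex group. Thus any $G$ with two root lengths contains a conjugate $s$ of the element $a$ (or $c$, in type $G_2$) used in the compact case. The complex class of $s$ has the dimension given by Theorem~\ref{complex} for the single weight $\theta_0$, as required.

In all remaining cases, $G$ contains $u=\exp X$ with $X$ conjugate to a long root vector. If the root system is simply laced, every non-trivial element of $G$ is $\theta$-transverse, by Proposition~\ref{semisimple} and Lemma~\ref{unipotent}. The resulting bound $\dim\uG/\uP+1$ is the dimension of the orbit of a highest root vector, so it is attained by the class of $u$.

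Suppose finally that there are two root lengths. Then $\theta$ and $\theta_0$ have disjoint supports. If $s$ were $\theta$-transverse, Theorem~\ref{complex}, applied to $xsx^{-1}$ with both weights, would make the class of $s$ too large. So for every conjugate $s'$ of $s$, the vectors $X$ and $\Ad(s')X$ are orthogonal for the Killing form. By the Bruhat decomposition, they are simultaneously conjugate to root vectors for two long roots which are not opposite. Their exponentials therefore generate a nilpotent group of class at most $2$. Setting $u'=(xsx^{-1})u(xsx^{-1})^{-1}$, we conclude that $[u,[u,u']]$ is identically $1$ on $G$. This word is non-constant, since $u$ and $u'$ have infinite order and lie in different conjugates of $G$ in $G\ast F_1$, and so generate a free group of rank $2$.
\end{proof}

\end{document}
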